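\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Span}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Kq}{\mathbb{K}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}
\numberwithin{equation}{section}

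\begin{document}
\title{Injective Yetter--Drinfeld algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Every second countable locally compact group acts faithfully on a probability space, and every compact matrix quantum group of Kac type acts faithfully on the hyperfinite II$_1$ factor, preserving the trace. We show that nothing of this kind holds for locally compact quantum groups. If the Drinfeld double of a compact quantum group $\G$ of Kac type acts on an injective von Neumann algebra and preserves a faithful normal state, then $\G$ acts through a coamenable quotient. It follows that for $N\geq 5$, the double of $S_N^+$ has no non-trivial state preserving action on any injective von Neumann algebra. As further examples, we give a finitely generated discrete Kac algebra for which there is no injective Gaussian construction, and we use a linking partial compact quantum group to show that the obstruction is not Morita invariant.
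\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Tannaka--Kre\u{\i}n--Woronowicz duality splits a compact quantum group into a tensor C$^*$-category and a fiber functor. De Commer and Timmermann \cite{DCT} extended this duality to partial compact quantum groups, so that every rigid tensor C$^*$-category is attached to concrete operator algebraic objects, unique up to Morita equivalence. A basic problem is to decide which of these quantum symmetries can be carried by \emph{injective} von Neumann algebras. For groups there is no restriction. For tensor categories the problem contains that of the possible indices of irreducible subfactors of the hyperfinite II$_1$ factor $R$, see \cite{Pop} and the recent progress in \cite{WW}. For quantum groups it was taken up by Vaes \cite{Vae}. He showed that every locally compact quantum group acts strictly outerly on a free Araki--Woods factor, while a compact Kac algebra acts strictly outerly on $R$ precisely when it is coamenable.

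This last obstruction concerns outerness only. Every compact matrix quantum group of Kac type, coamenable or not, has a faithful trace preserving action on $R$ of product type, cf.\ \cite{Wan3}. On the discrete side, Kitamura \cite{Kit} has constructed outer actions on $R$ of the duals of the quantum permutation groups $S_N^+$. One might therefore expect every second countable Kac algebra to have at least a faithful state preserving action on some injective algebra, as a substitute for the Gaussian and Poisson actions of a group. The general constructions in \cite{Vae,DSV} use free probability and do not give this. The de Finetti theorem of K\"ostler and Speicher \cite{KS} shows that quantum symmetry can force freeness, but it involves the whole tower of the $S_N^+$, and not a single locally compact quantum group.

Our main result, Theorem \ref{TheoMain}, is the following. \emph{If the Drinfeld double $D(\G)$ of a compact quantum group $\G$ of Kac type acts on an injective von Neumann algebra and preserves a faithful normal state, then $\G$ acts through a coamenable quotient.} No outerness, ergodicity, traciality or braided commutativity is assumed. Two special cases were known. For the algebra $L^\infty(\G)$, one obtains Ruan's theorem \cite{Rua} that injectivity implies coamenability. For the dual of a countable group and the algebra of a random subgroup, one obtains the discrete case of the theorem of Bader, Duchesne and L\'ecureux \cite{BDL} that amenable invariant random subgroups lie in the amenable radical. A related result on invariant random subalgebras of group von Neumann algebras is in \cite{AHO}.

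The proof combines two known tools, namely averaging of completely positive maps in the Kac case (cf.\ \cite{DCDR}) and braided tensor products \cite{Maj,NV}. We show that a weak form of injectivity passes to all braided tensor powers of the given algebra. A law of large numbers over the tensor factors then turns an operator valued mean into a scalar valued one.

As an application, we show in Corollary \ref{CorPerm} that for $N\geq 5$, \emph{every state preserving action of $D(S_N^+)$ on an injective von Neumann algebra is trivial}. This is a second countable unimodular Kac algebra, generated by a compact and a discrete quantum subgroup which both act non-trivially on $R$. We also exhibit a finitely generated discrete Kac algebra with a unitary representation that occurs in no state preserving action on an injective algebra. So the non-injective algebras in \cite{Vae,DSV} cannot be avoided. These results fall short of the realization problem itself. We do not decide whether every countable discrete Kac algebra acts outerly on $R$, nor whether every countably generated rigid tensor C$^*$-category is a category of $R$-bimodules.

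The paper has four sections.

In the \emph{first section} we describe state preserving actions of the double in algebraic terms and implement them on Hilbert space. In the \emph{second section} we construct braided extensions and prove the permanence property. The \emph{third section} contains the law of large numbers and the main theorem. In the \emph{fourth section} we treat the examples. The last of these shows that the double of $SU_q(2)$ can act on an injective algebra in a way which is impossible for the Morita equivalent quantum group $O_N^+$.

\emph{Note}: inner products are linear in the second variable. Algebras and representations are unital, and `ucp' stands for `unital completely positive'.

\section{Yetter--Drinfeld probability spaces}

In this section $\G$ is an arbitrary compact quantum group. The Kac condition will be imposed from Section \ref{SecBraid} on.

\subsection{Compact quantum groups}

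We refer to \cite{NT} for the general theory. We write $\Pol=\Pol(\G)$ for the Hopf $^*$-algebra of $\G$, with comultiplication $\Delta(x)=x_{(1)}\otimes x_{(2)}$, counit $\epsilon$, antipode $S$ and Haar state $h$. The GNS representation of $h$ is $(\lambda,L^2(\G),\xi_h)$. It generates the C$^*$-algebra $C_r(\G)$, on which $h$ is faithful, and the von Neumann algebra $L^\infty(\G)$.

One calls $\G$ \emph{coamenable} if $\epsilon$ extends to a character of $C_r(\G)$. One calls $\G$ of \emph{Kac type} if $h$ is a trace, or equivalently $S^2=\id$. In that case $S$ extends to a $^*$-anti-automorphism of $C_r(\G)$. A \emph{quotient} $\Hq$ of $\G$ is given by a Hopf $^*$-subalgebra $\Pol(\Hq)\subseteq \Pol$. By faithfulness of $h$, its closure in $C_r(\G)$ is $C_r(\Hq)$.

If $\sigma$ is a $^*$-representation of $\Pol$ on a Hilbert space $K$, we make $\Bd(K)$ into a left $\Pol$-module by
\[x\act T=\sigma(x_{(1)})\,T\,\sigma(S(x_{(2)})).\]
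The maps $T\mapsto x\act T$ are normal, and
\begin{equation}\label{EqAdj}
\sigma(x)T=(x_{(1)}\act T)\,\sigma(x_{(2)}),\qquad x\act(TT')=(x_{(1)}\act T)(x_{(2)}\act T').
\end{equation}

\subsection{Actions of the Drinfeld double}

\begin{Def}\label{DefYD}
A \emph{Yetter--Drinfeld $^*$-algebra} over $\G$ is a $^*$-algebra $A$ together with
\begin{itemize}
\item[$\bullet$] a left $\Pol$-comodule structure $a\mapsto a_{(-1)}\otimes a_{(0)}$ which is a unital $^*$-homomorphism, and
\item[$\bullet$] a left $\Pol$-module structure $\act$ satisfying
\begin{equation}\label{EqMod}
x\act(ab)=(x_{(1)}\act a)(x_{(2)}\act b),\qquad x\act 1=\epsilon(x)1,\qquad (x\act a)^*=S(x)^*\act a^*,
\end{equation}
\end{itemize}
such that
\begin{equation}\label{EqYD}
(x\act a)_{(-1)}\otimes (x\act a)_{(0)}=x_{(1)}a_{(-1)}S(x_{(3)})\otimes (x_{(2)}\act a_{(0)}).
\end{equation}
A \emph{Yetter--Drinfeld probability space} $(M,\varphi,A)$ consists of a von Neumann algebra $M$, a faithful normal state $\varphi$ on $M$, and a $\sigma$-weakly dense $^*$-subalgebra $A\subseteq M$ with a Yetter--Drinfeld structure for which
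\[a_{(-1)}\varphi(a_{(0)})=\varphi(a)1,\qquad \varphi(x\act a)=\epsilon(x)\varphi(a).\]
We call it \emph{injective} if $M$ is injective.
\end{Def}

\begin{Rem}\label{RemDouble}
An action on $M$ of the Drinfeld double $D(\G)$ of \cite{PW} is the same as a Yetter--Drinfeld pair of actions of $\G$ and of its discrete dual, cf.\ \cite[Section 3]{NV} and \cite{NY}. The first is a normal coaction $\alpha\colon M\rightarrow L^\infty(\G)\vt M$. The second is an $\Pol$-module structure on $M$ by normal maps satisfying \eqref{EqMod}. The compatibility reads
\[\alpha(x\act y)=(x_{(1)}\otimes 1)\,\big(\id\otimes (x_{(2)}\act\,\cdot\,)\big)(\alpha(y))\,(S(x_{(3)})\otimes 1).\]
It shows that the algebraic core $A=\alpha^{-1}(\Pol\otimes_{\mathrm{alg}} M)$, which is $\sigma$-weakly dense, is stable under $\act$. Hence an action of $D(\G)$ preserving a faithful normal state gives a Yetter--Drinfeld probability space. We call such actions \emph{state preserving}. The other left/right conventions in the literature are reached by passing to opposite algebras and comultiplications, which affects none of our statements.
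\end{Rem}

The elements $a_{(-1)}f(a_{(0)})$, for $a\in A$ and $f$ a linear functional on $A$, span the space of matrix coefficients of those irreducible representations of $\G$ which occur in $A$. This space is a subcoalgebra stable under $^*$, and hence under $S$.

\begin{Def}
We write $\Pol(\G_M)$ for the Hopf $^*$-subalgebra generated as an algebra by these matrix coefficients. We call $\G_M$ the quotient \emph{through which $\G$ acts}, and say that $\G$ acts \emph{faithfully} if $\G_M=\G$.
\end{Def}

\begin{Lem}\label{LemStrong}
Let $A$ be a left $\Pol$-comodule algebra, and $\varphi$ a functional with $a_{(-1)}\varphi(a_{(0)})=\varphi(a)1$. Then
\[a_{(-1)}\,\varphi(a_{(0)}b)=S^{-1}(b_{(-1)})\,\varphi(ab_{(0)}),\qquad a,b\in A.\]
\end{Lem}
\begin{proof}
By invariance of $\varphi$, the right hand side equals $a_{(-1)}b_{(-1)}S^{-1}(b_{(-2)})\varphi(a_{(0)}b_{(0)})$. Now use $x_{(2)}S^{-1}(x_{(1)})=\epsilon(x)1$.
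\end{proof}

\subsection{Implementation on Hilbert space}

Fix a Yetter--Drinfeld probability space $(M,\varphi,A)$. We represent $M$ on $H=L^2(M,\varphi)$, with cyclic and separating vector $\Omega$. For $a,b\in A$ we write $\theta_{a,b}$ for the operator $\zeta\mapsto \langle b\Omega,\zeta\rangle a\Omega$. These operators span a $\sigma$-weakly dense subspace of $\Bd(H)$.

\begin{Lem}\label{LemKoop}
The formula $\pi(x)a\Omega=(x\act a)\Omega$ defines a $^*$-representation of $\Pol$ on $H$, and $\pi(x_{(1)})\,a\,\pi(S(x_{(2)}))=x\act a$ for $a\in A$.
\end{Lem}
\begin{proof}
We have $b^*(x\act a)=x_{(2)}\act\big((S^{-1}(x_{(1)})\act b^*)a\big)$. Therefore
\[\varphi(b^*(x\act a))=\varphi\big((S^{-1}(x)\act b^*)a\big)=\varphi\big((x^*\act b)^*a\big).\]
So $\pi$ is a $^*$-representation on $A\Omega$. It is bounded because $\Pol$ is spanned by entries of unitary matrices. The last assertion follows from $\pi(x)a=(x_{(1)}\act a)\pi(x_{(2)})$.
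\end{proof}

We call $\pi$ the \emph{Koopman representation}. Its construction only uses the module structure.

\begin{Lem}\label{LemU}
Let $\sigma$ be a $^*$-representation of $\Pol$ on $K$. There is a unitary $U_\sigma$ on $K\otimes H$ with
\[U_\sigma(\xi\otimes a\Omega)=\sigma(a_{(-1)})\xi\otimes a_{(0)}\Omega.\]
It lies in $\sigma(\Pol)''\vt \Bd(H)$ and fixes $K\otimes\Omega$ pointwise. For $a,b\in A$ and $T\in\Bd(K)$, one has
\begin{align}
U_\sigma(1\otimes a)U_\sigma^*&=\sigma(a_{(-1)})\otimes a_{(0)},\label{EqU1}\\
U_\sigma^*(T\otimes 1)U_\sigma(\xi\otimes a\Omega)&=\big(S^{-1}(a_{(-1)})\act T\big)\xi\otimes a_{(0)}\Omega,\label{EqU2}\\
U_\sigma(T\otimes\theta_{a,b})U_\sigma^*&=\sigma(a_{(-1)})\,T\,\sigma(b_{(-1)})^*\otimes\theta_{a_{(0)},b_{(0)}}.\label{EqU3}
\end{align}
\end{Lem}
\begin{proof}
The formula defines an isometry because $(b^*a)_{(-1)}\varphi((b^*a)_{(0)})=\varphi(b^*a)1$. It maps $\sigma(S^{-1}(a_{(-1)}))\xi\otimes a_{(0)}\Omega$ to $\xi\otimes a\Omega$, so it is unitary, and this also gives a formula for $U_\sigma^*$. Clearly $U_\sigma$ commutes with $\sigma(\Pol)'\otimes 1$ and fixes $K\otimes \Omega$.

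Identity \eqref{EqU1} expresses that the coaction is multiplicative. The left hand side of \eqref{EqU2} equals $\sigma(S^{-1}(a_{(-1)}))T\sigma(a_{(-2)})\xi\otimes a_{(0)}\Omega$, which is the right hand side. Finally, the left hand side of \eqref{EqU3} is $L_aTL_b^*$, where $L_a\xi=U_\sigma(\xi\otimes a\Omega)$.
\end{proof}

\begin{Rem}
The formulas $\alpha(y)=U_\lambda(1\otimes y)U_\lambda^*$ and $x\act y=\pi(x_{(1)})y\pi(S(x_{(2)}))$ extend both structures normally to $M$. So every Yetter--Drinfeld probability space comes from a state preserving action of $D(\G)$.
\end{Rem}

\section{Braided extensions}\label{SecBraid}

In this section and the next, $\G$ is of Kac type and $(M,\varphi,A)$ is an injective Yetter--Drinfeld probability space over $\G$.

\subsection{Equivariant approximations}

Consider the isometry
\[V\colon H\rightarrow L^2(\G)\otimes H,\qquad V\zeta=U_\lambda(\xi_h\otimes\zeta),\]
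and put $P_x(y)=V^*(\lambda(x)\otimes y)V$ for $x\in\Pol$ and $y\in M$.

\begin{Lem}\label{LemAverage}
We have $V^*(L^\infty(\G)\vt M)V\subseteq M$. For every $^*$-representation $\sigma$ of $\Pol$,
\begin{equation}\label{EqP}
U_\sigma(1\otimes P_x(y))U_\sigma^*=\sigma(x_{(1)})\otimes P_{x_{(2)}}(y),\qquad x\in\Pol,\ y\in M.
\end{equation}
\end{Lem}
\begin{proof}
Let $a,b,c\in A$. We use in turn the trace property of $h$, Lemma \ref{LemStrong} and $S^{-1}=S$:
\begin{align*}
\langle c\Omega,P_x(a)b\Omega\rangle
&=h\big(x\,b_{(-1)}c_{(-1)}^*\big)\,\varphi\big(c_{(0)}^*\,ab_{(0)}\big)\\
&=h\big(x\,b_{(-2)}S(b_{(-1)})S(a_{(-1)})\big)\,\varphi\big(c^*a_{(0)}b_{(0)}\big)\\
&=h\big(xS(a_{(-1)})\big)\,\varphi\big(c^*a_{(0)}b\big).
\end{align*}
Thus $P_x(a)=h(xS(a_{(-1)}))a_{(0)}\in A$, and the first assertion follows by density.

Lemma \ref{LemStrong} for $(\Pol,\Delta,h)$ gives $x_{(1)}h(x_{(2)}S(z))=h(xS(z_{(1)}))z_{(2)}$ for $z\in \Pol$. Hence
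\[\sigma(x_{(1)})\otimes P_{x_{(2)}}(a)=h\big(xS(a_{(-2)})\big)\,\sigma(a_{(-1)})\otimes a_{(0)}.\]
By \eqref{EqU1}, this is \eqref{EqP} for $y=a$. Both sides of \eqref{EqP} are normal in $y$.
\end{proof}

\begin{Prop}\label{PropApprox}
There is a net of normal ucp maps $E_i\colon\Bd(H)\rightarrow M$ such that
\begin{enumerate}[label=(\arabic*)]
\item $E_i(a)\rightarrow a$ $\sigma$-weakly for every $a\in A$, and
\item for every $^*$-representation $\sigma$ of $\Pol$ and every $Z\in\Bd(H)$,
\[(\id\otimes E_i)\big(U_\sigma(1\otimes Z)U_\sigma^*\big)=U_\sigma(1\otimes E_i(Z))U_\sigma^*.\]
\end{enumerate}
\end{Prop}
\begin{proof}
An injective von Neumann algebra is semidiscrete: its identity map is a pointwise $\sigma$-weak limit of compositions of ucp maps $M\rightarrow M_k(\C)\rightarrow M$, see \cite{Con} and \cite[Theorem 9.3.4]{BO}. By Arveson's theorem the first map extends to $\Bd(H)$. Completely positive maps $\Bd(H)\rightarrow M_k(\C)$ correspond to positive functionals on $M_k(\C)\otimes\Bd(H)$, so the extension is a pointwise limit of normal completely positive maps. These can be normalized to be unital. We obtain a net of normal ucp maps $F_i\colon\Bd(H)\rightarrow M$ with $F_i(y)\rightarrow y$ $\sigma$-weakly for $y\in M$.

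Put
\[E_i(Z)=V^*(\id\otimes F_i)\big(U_\lambda(1\otimes Z)U_\lambda^*\big)V.\]
This is a normal ucp map, with values in $M$ by Lemma \ref{LemAverage}. For $a\in A$ we have
\[E_i(a)=P_{a_{(-1)}}(F_i(a_{(0)}))\longrightarrow V^*U_\lambda(1\otimes a)U_\lambda^*V=a.\]
By \eqref{EqU3}, we have $E_i(\theta_{a,b})=P_{a_{(-1)}b_{(-1)}^*}\big(F_i(\theta_{a_{(0)},b_{(0)}})\big)$. So \eqref{EqP} yields
\[U_\sigma(1\otimes E_i(\theta_{a,b}))U_\sigma^*=\sigma\big(a_{(-1)}b_{(-1)}^*\big)\otimes E_i(\theta_{a_{(0)},b_{(0)}}).\]
By \eqref{EqU3} again, this is (2) for $Z=\theta_{a,b}$. The general case follows by normality.
\end{proof}

\subsection{Covariant systems}

\begin{Def}
A \emph{covariant system} $(\sigma,B,\xi)$ on a Hilbert space $K$ consists of
\begin{itemize}
\item[$\bullet$] a $^*$-representation $\sigma$ of $\Pol$ on $K$,
\item[$\bullet$] a unital $^*$-subalgebra $B\subseteq\Bd(K)$ with $\Pol\act B\subseteq B$, and
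\item[$\bullet$] a unit vector $\xi\in K$ whose state $\omega_\xi$ satisfies $\omega_\xi(x\act b)=\epsilon(x)\omega_\xi(b)$ for $x\in \Pol$ and $b\in B$.
\end{itemize}
\end{Def}

The vector $\xi$ itself need not be invariant. For example, $(\lambda,\C1,\xi_h)$ is a covariant system.

Given a covariant system, we define on $K\otimes H$
\[\sigma^+=(\sigma\otimes\pi)\Delta,\qquad j(a)=U_\sigma(1\otimes a)U_\sigma^*,\qquad B^+=\Span\,(B\otimes 1)j(A).\]
We also consider the isometries
\[J\colon K\rightarrow K\otimes H,\quad J\eta=\eta\otimes\Omega,\qquad\qquad W\colon H\rightarrow K\otimes H,\quad W\zeta=U_\sigma(\xi\otimes\zeta).\]

\begin{Lem}\label{LemExt}
The triple $(\sigma^+,B^+,\xi\otimes\Omega)$ is a covariant system, and the following hold.
\begin{enumerate}[label=(\arabic*)]
\item For $T\in\Bd(K)$, $a\in A$ and $x\in\Pol$,
\[j(a)(T\otimes 1)=\big((a_{(-1)}\act T)\otimes 1\big)j(a_{(0)}),\qquad x\act(T\otimes 1)=(x\act T)\otimes 1.\]
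\item $J^*(B^+)''J\subseteq B''$ and $W^*(B^+)''W\subseteq M$.
\item $j(a)W=Wa$ for $a\in A$. Moreover $W\Omega=\xi\otimes\Omega$ and $W(\Omega^\perp)\subseteq K\otimes\Omega^\perp$.
\end{enumerate}
\end{Lem}
\begin{proof}
The first identity in (1) follows from \eqref{EqAdj} and \eqref{EqU1}. It shows that $B^+$ is a $^*$-algebra. For $T\in\Bd(K)$ and $Z\in\Bd(H)$, the action defined by $\sigma^+$ is
\[x\act(T\otimes Z)=\sigma(x_{(1)})\,T\,\sigma(S(x_{(3)}))\otimes(x_{(2)}\act Z).\]
For $Z=1$ this is the second identity in (1). Together with Lemma \ref{LemKoop} and the Yetter--Drinfeld condition \eqref{EqYD}, it also gives $x\act j(a)=j(x\act a)$. Hence
\begin{equation}\label{EqDiag}
x\act\big((b\otimes 1)j(a)\big)=\big((x_{(1)}\act b)\otimes 1\big)\,j(x_{(2)}\act a),\qquad b\in B,\ a\in A,
\end{equation}
so that $\Pol\act B^+\subseteq B^+$.

By \eqref{EqU1} we have $J^*(b\otimes 1)j(a)J=\varphi(a)b$. This proves the first inclusion in (2). It also shows that the state of $\xi\otimes\Omega$ sends $(b\otimes 1)j(a)$ to $\omega_\xi(b)\varphi(a)$. By \eqref{EqDiag}, this state is invariant on $B^+$.

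Assertion (3) holds because $U_\sigma$ is a unitary fixing $K\otimes\Omega$ pointwise. Finally, \eqref{EqU2} and the invariance of $\omega_\xi$ give $W^*(b\otimes 1)W=\omega_\xi(b)1$. So $W^*(b\otimes 1)j(a)W=\omega_\xi(b)a$, which proves the second inclusion in (2).
\end{proof}

We call $(\sigma^+,B^+,\xi\otimes\Omega)$ the \emph{braided extension} of $(\sigma,B,\xi)$. The algebra $B^+$ is a concrete form of the braided tensor product of $B$ and $A$.

\subsection{Weak expectations}

\begin{Def}
A \emph{weak expectation} for a unital $^*$-subalgebra $B\subseteq\Bd(K)$ is a ucp map $\Phi\colon\Bd(K)\rightarrow B''$ which is the identity on $B$.
\end{Def}

Such a map is $B$-bimodular, since $B$ lies in its multiplicative domain. We do not require it to be normal or equivariant.

\begin{Prop}\label{PropWeak}
Let $(\sigma,B,\xi)$ be a covariant system. If $B$ has a weak expectation, then so has $B^+$.
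\end{Prop}
\begin{proof}
Let $\Phi$ be a weak expectation for $B$, and write $U=U_\sigma$. Applying $\Phi$ to matrix entries with respect to an orthonormal basis of $H$, we get a ucp map
\[\Phi\otimes\id\colon\Bd(K\otimes H)\rightarrow B''\vt\Bd(H).\]
By norm continuity of $\Phi$, it satisfies $(\id\otimes\omega)(\Phi\otimes\id)=\Phi(\id\otimes\omega)$ for every functional $\omega=\langle\zeta,\,\cdot\,\zeta'\rangle$ with $\zeta,\zeta'\in H$.

Take $b\in B$ and $a\in A$, and put
\[X=U^*(b\otimes 1)j(a)U=U^*(b\otimes 1)U(1\otimes a).\]
If $\zeta'\in A\Omega$, then $(\id\otimes\omega)(X)\in\Pol\act B\subseteq B$ by \eqref{EqU2}. As these slices determine an operator, $X$ is fixed by $\Phi\otimes\id$. Therefore
\[\Psi=\Ad U\circ(\Phi\otimes\id)\circ\Ad U^*\]
is a ucp map into $N=U(B''\vt\Bd(H))U^*$ which is the identity on $B^+$.

Let $E_i$ be as in Proposition \ref{PropApprox}. We claim that $(\id\otimes E_i)(N)\subseteq(B^+)''$. For $T\in B''$ and $a,c\in A$, identities \eqref{EqU3} and \eqref{EqAdj} give
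\[U(T\otimes\theta_{a,c})U^*=\big((a_{(-1)}\act T)\otimes 1\big)\,U(1\otimes\theta_{a_{(0)},c})U^*.\]
The map $\id\otimes E_i$ sends this to
\[\big((a_{(-1)}\act T)\otimes 1\big)\,U\big(1\otimes E_i(\theta_{a_{(0)},c})\big)U^*.\]
This lies in $(B^+)''$, since $\Pol\act B''\subseteq B''$ and $U(1\otimes M)U^*=j(A)''$. The elements considered span a $\sigma$-weakly dense subspace of $N$, and $\id\otimes E_i$ is normal. The claim follows.

For $b\in B$ and $a\in A$, we have $\sigma$-weakly
\[(\id\otimes E_i)\big((b\otimes 1)j(a)\big)=b\,\sigma(a_{(-1)})\otimes E_i(a_{(0)})\longrightarrow(b\otimes 1)j(a).\]
Hence any pointwise $\sigma$-weak cluster point of the maps $(\id\otimes E_i)\circ\Psi$ is a weak expectation for $B^+$.
\end{proof}

\section{Injectivity and coamenability}

\subsection{A law of large numbers}

We let $\Pol$ act on $\Bd(L^2(\G))$ by means of $\lambda$.

\begin{Prop}\label{PropMean}
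There is a state $m$ on $\Bd(L^2(\G))$ such that
\[m(x\act T)=\epsilon(x)m(T),\qquad x\in\Pol(\G_M),\ T\in\Bd(L^2(\G)).\]
\end{Prop}
\begin{proof}
Start from $(\sigma_0,B_0,\xi_0)=(\lambda,\C1,\xi_h)$, and let $(\sigma_n,B_n,\xi_n)$ be the braided extension of $(\sigma_{n-1},B_{n-1},\xi_{n-1})$. It lives on $K_n=L^2(\G)\otimes H^{\otimes n}$, and $\xi_n=\xi_h\otimes\Omega^{\otimes n}$. Any state is a weak expectation for $B_0$. By Proposition \ref{PropWeak}, each $B_n$ has a weak expectation $\Phi_n$.

Fix $n$, and let $1\leq k\leq n$. From the maps $j$ and $W$ of the $k$-th extension, we form
\[j_k\colon A\rightarrow B_n,\quad j_k(a)=j(a)\otimes 1^{\otimes(n-k)},\qquad\quad W_k\colon H\rightarrow K_n,\quad W_k\zeta=W\zeta\otimes\Omega^{\otimes(n-k)}.\]
For $T\in\Bd(L^2(\G))$, write $T_n=T\otimes 1^{\otimes n}$. Repeated use of Lemma \ref{LemExt} gives
\[j_k(a)T_n=(a_{(-1)}\act T)_n\,j_k(a_{(0)}),\qquad j_k(a)W_k=W_ka,\qquad W_k^*B_n''W_k\subseteq M.\]
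Taking adjoints, we also have $W_k^*j_k(a)=aW_k^*$. Now define
\[\psi_n(T)=\frac1n\sum_{k=1}^n W_k^*\,\Phi_n(T_n)\,W_k.\]
This is a ucp map $\Bd(L^2(\G))\rightarrow M$. Since $\Phi_n$ is $B_n$-bimodular, each summand, and hence $\psi_n$, satisfies
\begin{equation}\label{EqPsi}
a\,\psi_n(T)=\psi_n(a_{(-1)}\act T)\,a_{(0)},\qquad a\in A.
\end{equation}

We show that $\psi_n(T)$ is almost scalar. Put $\eta=\Phi_n(T_n)\xi_n$, so that $\|\eta\|\leq\|T\|$. As $W_k\Omega=\xi_n$ for every $k$, we can write
\[W_k^*\Phi_n(T_n)W_k\Omega=W_k^*\eta=\langle\xi_n,\eta\rangle\Omega+\eta_k,\qquad \eta_k\in\Omega^\perp.\]
Here $W_k\eta_k$ is the projection of $\eta$ onto
\[W_k(\Omega^\perp)\subseteq K_{k-1}\otimes\Omega^\perp\otimes\Omega^{\otimes(n-k)}.\]
These subspaces are mutually orthogonal, so $\sum_k\|\eta_k\|^2\leq\|T\|^2$. We have $\langle\xi_n,\eta\rangle=\varphi(\psi_n(T))$, and the Cauchy--Schwarz inequality gives
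\begin{equation}\label{EqLLN}
\big\|\psi_n(T)\Omega-\varphi(\psi_n(T))\Omega\big\|\leq\frac1n\sum_{k=1}^n\|\eta_k\|\leq\frac{\|T\|}{\sqrt n}.
\end{equation}

Let $\psi$ be a pointwise $\sigma$-weak cluster point of the sequence $(\psi_n)$, and put $m=\varphi\circ\psi$. By \eqref{EqLLN} we have $\psi(T)\Omega=m(T)\Omega$. Since $\psi(T)\in M$ and $\Omega$ is separating, $\psi(T)=m(T)1$. In the limit, \eqref{EqPsi} thus becomes
\[m(T)\,a=m(a_{(-1)}\act T)\,a_{(0)}.\]
Applying a linear functional $f$ on $A$, we obtain the required identity for $x=a_{(-1)}f(a_{(0)})$. The elements $x$ for which it holds for all $T$ form a subalgebra of $\Pol$, so it holds on $\Pol(\G_M)$.
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{TheoMain}
Let $\G$ be a compact quantum group of Kac type, and let $(M,\varphi,A)$ be an injective Yetter--Drinfeld probability space over $\G$. Then the quotient $\G_M$ through which $\G$ acts is coamenable.
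\end{Theorem}
\begin{proof}
Let $m$ be as in Proposition \ref{PropMean}. For $x\in\Pol(\G_M)$ and $T\in\Bd(L^2(\G))$, we have
\[m(T\lambda(x))=m\big(x_{(1)}\act(T\lambda(x_{(2)}))\big)=m\big(\lambda(x_{(1)})\,T\,\lambda(x_{(3)}S(x_{(2)}))\big)=m(\lambda(x)T),\]
where the last step uses $S=S^{-1}$. So $C=C_r(\G_M)$ lies in the centralizer of $m$. In other words, the restriction $\tau$ of $m$ to $C$ is an amenable trace. By Kirchberg's characterization \cite[Theorem 6.2.7]{BO}, the functional $y\otimes z^{\mathrm{op}}\mapsto\tau(yz)$ extends to a state on $C\otimes_{\min}C^{\mathrm{op}}$.

The comultiplication extends to a $^*$-homomorphism $C\rightarrow C\otimes_{\min}C$, and the antipode to a $^*$-isomorphism $C\rightarrow C^{\mathrm{op}}$. Composing with the above state, we obtain a state on $C$ which sends $x\in\Pol(\G_M)$ to $\tau(x_{(1)}S(x_{(2)}))=\epsilon(x)$. So the counit is bounded on $C$.
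\end{proof}

\begin{Cor}\label{CorChar}
A compact quantum group $\G$ of Kac type is coamenable if and only if $D(\G)$ has a state preserving action on an injective von Neumann algebra in which $\G$ acts faithfully.
\end{Cor}
\begin{proof}
Sufficiency is Theorem \ref{TheoMain}. For necessity, equip $\Pol$ with the coaction $\Delta$ and the action $x\act a=x_{(1)}aS(x_{(2)})$. By the Kac condition, $h$ is invariant under this action, so $(L^\infty(\G),h,\Pol)$ is a Yetter--Drinfeld probability space. It is injective when $\G$ is coamenable \cite{Rua}.
\end{proof}

\begin{Rem}
Theorem \ref{TheoMain} for $(L^\infty(\G),h,\Pol)$ is the other implication in Ruan's theorem. The state cannot be replaced by an invariant weight, as the type I algebra $\ell^\infty(\widehat{\G})$ with the adjoint and translation actions shows for $\G=S_5^+$.
\end{Rem}

\section{Examples}

\subsection{Invariant random subgroups}

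Let $\Gamma$ be a discrete group and $\Pol=\C\Gamma$. A Yetter--Drinfeld $^*$-algebra is then a $\Gamma$-graded $^*$-algebra $A=\bigoplus_gA_g$, with an action of $\Gamma$ by $^*$-automorphisms such that $s\act A_g=A_{sgs^{-1}}$. A state is invariant if it is $\Gamma$-invariant and vanishes on $A_g$ for $g\neq e$. Theorem \ref{TheoMain} takes the following form.

\begin{Cor}\label{CorGroup}
For an injective Yetter--Drinfeld probability space over $\C\Gamma$, the elements $g$ with $A_g\neq 0$ generate an amenable normal subgroup of $\Gamma$.
\end{Cor}

\begin{Exa}
Let $\Gamma$ be countable, and let $\mu$ be a conjugation invariant probability measure on the space of its amenable subgroups. Then $M=\int^\oplus L(\Lambda)\,d\mu(\Lambda)$ is injective and has a $\Gamma$-invariant trace. Let $A_g$ consist of the fields $\Lambda\mapsto f(\Lambda)\lambda_g$, where $f\in L^\infty(\mu)$ is supported on $\{\Lambda\mid g\in\Lambda\}$. Corollary \ref{CorGroup} shows that almost every $\Lambda$ lies in the amenable radical of $\Gamma$, as proven in \cite{BDL}.
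\end{Exa}

\subsection{Doubles without injective actions}

For an irreducible representation $u$ of $\G$, let $\chi_u=\sum_iu_{ii}$ be its character. The norm
\[\|\lambda(\chi_u)\|=\lim_n h\big((\chi_u^*\chi_u)^n\big)^{1/2n}\]
only depends on the fusion rules. So does the \emph{chain group} $\Ch(\G)$. It has a generator $[u]$ for each class of irreducible representations, and relations $[w]=[u][v]$ whenever $w$ is contained in $u\otimes v$. We say that an action of $D(\G)$ \emph{comes from} an action $\vartheta$ of $\Ch(\G)$ by $^*$-automorphisms if $\G$ acts trivially and
\[u_{ij}\act a=\delta_{ij}\,\vartheta_{[u]}(a)\qquad\text{for all irreducible }u.\]
Every state preserving action of $\Ch(\G)$ gives one of $D(\G)$ in this way.

\begin{Theorem}\label{TheoChain}
Let $\G$ be of Kac type, and assume that $\|\lambda(\chi_u)\|<\dim u$ for every non-trivial irreducible representation $u$. Then every state preserving action of $D(\G)$ on an injective von Neumann algebra comes from an action of $\Ch(\G)$.
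\end{Theorem}
\begin{proof}
Let $A\subseteq M$ be the algebraic core. If $u$ occurs in $A$, then $\chi_u\in\Pol(\G_M)$, and Theorem \ref{TheoMain} gives $\dim u=\epsilon(\chi_u)\leq\|\lambda(\chi_u)\|$. So $u$ is trivial. Thus $\G$ acts trivially and $A=M$.

Now let $u$ be any irreducible unitary representation. Condition \eqref{EqYD} reads
\[\sum_{k,l}u_{ik}S(u_{lj})\otimes(u_{kl}\act a)=1\otimes(u_{ij}\act a).\]
Hence for each linear functional $f$ on $M$, the scalar matrix $(f(u_{kl}\act a))_{k,l}$ commutes with $u$. By Schur's lemma, $u_{ij}\act a=\delta_{ij}\vartheta_u(a)$ for some map $\vartheta_u$, which is a unital $^*$-homomorphism by \eqref{EqMod}. Every matrix coefficient $x$ of $u\otimes v$ then acts as $\epsilon(x)\vartheta_u\vartheta_v$. Therefore $\vartheta_w=\vartheta_u\vartheta_v$ whenever $w$ is contained in $u\otimes v$. In particular $\vartheta_{\bar u}$ is inverse to $\vartheta_u$, and we obtain an action of $\Ch(\G)$.
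\end{proof}

\begin{Cor}\label{CorPerm}
For $N\geq 5$, every state preserving action of $D(S_N^+)$ on an injective von Neumann algebra is trivial.
\end{Cor}
\begin{proof}
The quantum permutation group $S_N^+$ of \cite{Wan2} is of Kac type and has the fusion rules of $SO(3)$ \cite{Ban}. So its irreducible representations $u_k$, $k\geq 0$, satisfy $\|\lambda(\chi_{u_k})\|=2k+1$. Their dimensions are given by $d_0=1$, $d_1=N-1$ and $d_{k+1}=(N-2)d_k-d_{k-1}$. By induction $d_k-d_{k-1}\geq 3$, so $d_k>2k+1$ for $k\geq 1$. The chain group is trivial, since $u_k$ is contained in $u_k\otimes u_k$.
\end{proof}

\begin{Exa}\label{ExaON}
Let $\G$ be of Kac type and Morita equivalent, in the sense of \cite[Section 5.2]{DCT}, to the $q$-deformation of a simply connected compact semisimple Lie group, with $0<|q|<1$. Then $\dim u$ is the quantum dimension and $\|\lambda(\chi_u)\|$ is the classical dimension, so Theorem \ref{TheoChain} applies. This covers the free orthogonal quantum groups $O_N^+$ with $N\geq 3$, whose chain group is $\Z/2\Z$.
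\end{Exa}

\subsection{A discrete quantum group without Gaussian actions}

By the Gaussian construction, every unitary representation of a discrete group is contained in the Koopman representation of an action on a probability space. We show that this fails for discrete Kac algebras, even if arbitrary injective algebras are allowed.

Let $\Gamma\subseteq SO(3)$ be a free subgroup of rank two. We form the crossed product
\[\Pol(\Kq)=\Pol(SO(3))\rtimes\Gamma,\qquad (w_sfw_s^*)(k)=f(s^{-1}ks),\qquad\Delta(w_s)=w_s\otimes w_s,\]
with the usual comultiplication on $\Pol(SO(3))$. This defines a compact matrix quantum group $\Kq$ of Kac type \cite{Wan1}. Its dual $\widehat{\Kq}$ is thus a finitely generated discrete Kac algebra. Consider the $^*$-representation $\rho$ of $\Pol(\Kq)$ on $\ell^2(\Gamma\setminus\{e\})$ given by
\[\rho(f)\delta_g=f(g)\delta_g,\qquad\rho(w_s)\delta_g=\delta_{sgs^{-1}}.\]

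\begin{Theorem}\label{TheoGauss}
Let $\widehat{\Kq}$ act on an injective von Neumann algebra $M$, preserving a faithful normal state $\varphi$. Then the Koopman representation $\pi$ is disjoint from $\rho$.
\end{Theorem}
\begin{proof}
The action is a $\Pol(\Kq)$-module structure on $M$ satisfying \eqref{EqMod}. For $g\in\Gamma$, let $Q_g$ be the spectral projection of $\pi|_{\Pol(SO(3))}$ at the point $g$. The range of an intertwiner from $\rho$ to $\pi$ lies in $\bigoplus_{g\neq e}Q_gH$. So it suffices to show that $Q_g=0$ for $g\neq e$. Put
\[A_g=\{a\in M\mid f\act a=f(g)a\text{ for all }f\in\Pol(SO(3))\}=\{a\in M\mid a\Omega\in Q_gH\}.\]

We first check that $A_g\neq 0$ whenever $Q_g\neq 0$. Let $v$ be the defining representation of $SO(3)$, and
\[f_g(k)=\tfrac14\big(1+\Tr(v(g)^{-1}v(k))\big).\]
This function takes values in $[0,1]$, and equals $1$ only at $g$. Hence $\pi(f_g)^n\rightarrow Q_g$ strongly. By \eqref{EqMod}, the map $a\mapsto(v_{ij}\act a)_{i,j}$ is a $^*$-homomorphism $M\rightarrow M_3(M)$, so $\|f_g\act a\|\leq\|a\|$. For $a\in M$, the sequence $f_g^n\act a$ therefore has a $\sigma$-weak cluster point $a_g\in M$, and $a_g\Omega=Q_ga\Omega$. Thus $A_g\Omega$ is dense in $Q_gH$.

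Next, \eqref{EqMod} and the crossed product relation give
\[A_gA_{g'}\subseteq A_{gg'},\qquad A_g^*=A_{g^{-1}},\qquad w_s\act A_g=A_{sgs^{-1}}.\]
As $\Omega\in Q_eH$, the state $\varphi$ vanishes on $A_g$ for $g\neq e$. So with $A=\bigoplus_{g\in\Gamma}A_g$, the triple $(A'',\varphi,A)$ is a Yetter--Drinfeld probability space over $\C\Gamma$.

We claim that it is injective. Let $F$ be the closure of $a\Omega\mapsto a^*\Omega$ on $M\Omega$. By \eqref{EqMod} we have $\pi(S(x)^*)F\subseteq F\pi(x)$ for all $x\in\Pol(\Kq)$. Taking adjoints and using $S(x^*)=S(x)^*$, we get $\pi(x)F^*\subseteq F^*\pi(S(x)^*)$. Hence $\pi(x)$ commutes with the modular operator $F^*F$, and each $A_g$ is invariant under the modular group. By Takesaki's theorem there is a conditional expectation of $M$ onto $A''$, which proves the claim.

The free group $\Gamma$ has no non-trivial amenable normal subgroup. So $A_g=0$ for $g\neq e$ by Corollary \ref{CorGroup}.
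\end{proof}

\subsection{Morita equivalence}

Among quantum groups of Kac type, the hypothesis of Theorem \ref{TheoChain} only depends on the tensor C$^*$-category of representations. We end by showing that its conclusion does not pass to the other members of the Morita equivalence class.

Let $N\geq 3$, choose $t>1$ with $t^2+t^{-2}=N$, and put
\[q=-t^{-2},\qquad C=\begin{pmatrix}0&t\\ t^{-1}&0\end{pmatrix}.\]
The algebra $\Pol(SU_q(2))$ is generated by the entries of a $2\times2$ matrix $u$ with defining relations $uCu^{\mathsf T}=C=u^{\mathsf T}Cu$, and its involution makes $u$ unitary. In the language of \cite[Section 6]{DCT}, the reciprocal random walk with one vertex and $N$ loops of weight one determines a fiber functor on the representation category of $SU_q(2)$, with associated quantum group $O_N^+$. So these two quantum groups are the corners of a linking partial compact quantum group with two objects \cite[Section 5.2]{DCT}.

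One of its off-diagonal components is the $^*$-algebra $L$ generated by the entries of a $2\times N$ matrix $Y=(y_{ir})$ with
\[YY^{\mathsf T}=C,\qquad Y^{\mathsf T}CY=1,\qquad Y^*=Y^{\mathsf T}C.\]
In particular $Y$ is unitary. We use the following facts from \cite{BDV}. The algebra $L$ is non-zero, and carries commuting ergodic coactions
\[y_{ir}\mapsto\sum_ju_{ij}\otimes y_{jr},\qquad y_{ir}\mapsto\sum_sy_{is}\otimes v_{sr}\]
of $SU_q(2)$ and $O_N^+$, where $v$ is now the fundamental representation of $O_N^+$. They have the same invariant state $\omega$. The GNS representation of $\omega$ is bounded and faithful, and $\omega$ is faithful on the von Neumann algebra $L''$.

\begin{Prop}\label{PropLink}
The formula $u_{ij}\act b=\sum_ry_{ir}\,b\,y_{jr}^*$ makes $(L'',\omega,L)$ into an injective Yetter--Drinfeld probability space over $SU_q(2)$, on which $SU_q(2)$ acts faithfully and ergodically.
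\end{Prop}
\begin{proof}
This is the Miyashita--Ulbrich action on a Galois object, and we check the axioms directly. Write $T_{ij}(b)=\sum_ry_{ir}by_{jr}^*$. The relations for $Y$ give
\[\sum_{j,l}C_{jl}\,T_{ij}T_{kl}=C_{ik}\id,\qquad\sum_{i,k}C_{ik}\,T_{ij}T_{kl}=C_{jl}\id,\]
so the $T_{ij}$ define a module structure. For $x=u_{ij}$, the identities \eqref{EqMod} follow from the unitarity of $Y$, and \eqref{EqYD} follows from $u_{jl}^*=S(u_{lj})$. They extend to products of these generators.

Write $b\mapsto b_{[0]}\otimes b_{[1]}$ for the coaction of $O_N^+$, and $h$ for its Haar trace. By ergodicity, $b_{[0]}h(b_{[1]})=\omega(b)1$. Hence
\[\omega(u_{ij}\act b)=\sum_{r,s,s'}\omega\big(y_{is}b_{[0]}y_{js'}^*\big)\,h\big(v_{sr}b_{[1]}v_{s'r}\big)=\sum_s\omega\big(y_{is}b_{[0]}y_{js}^*\big)\,h(b_{[1]})=\delta_{ij}\,\omega(b).\]
So $\omega$ is invariant. The action of $SU_q(2)$ is faithful because $u$ occurs in $L$.

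Finally, a C$^*$-algebra with an ergodic action of a coamenable compact quantum group is nuclear \cite{DLRZ}. As $SU_q(2)$ is coamenable, $L''$ is injective.
\end{proof}

By Example \ref{ExaON}, on the other hand, $O_N^+$ acts trivially on every injective Yetter--Drinfeld probability space. So the existence of injective actions depends on the fiber functor, and not only on the tensor category.

\end{document}
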